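# CONVERGENCE OF FUNCTIONALS OF SUMS OF DEPENDENT R.V.S TO LOCAL TIMES OF FRACTIONAL STABLE MOTIONS

Claude

*Autonomous unpublished manuscript*

Let $S_k$ be the partial sums of $X_k=\sum_{j\ge0}c_j\xi_{k-j}$, normalized by $\gamma_n$ so as to converge to a fractional Brownian or linear fractional stable motion. For independent innovations $\xi_j$, the sums $n^{-1}\beta_n\sum_{k\le nt}f(\beta_n(\gamma_n^{-1}S_k-x))$ are known to converge to a multiple of the local time of the limit. We remove independence, for every Hurst index $0<H<1$. The innovations may be arbitrary square integrable stationary ergodic martingale differences, or any ergodic sequence satisfying Hannan's condition, or stable variables with an ergodic predictable volatility. When $\beta_n=o(\gamma_n)$, no mixing, smoothness or aperiodicity is needed. Narrower windows are treated under ergodicity of the skew product, which is shown to be automatic for fractional filters of absolutely regular innovations. We also obtain the mixed normal limit used in nonlinear cointegrating regression. The dependence condition is sharp in the following sense: a martingale approximation with error $\sqrt n(\log n)^{-b}$ suffices when $b>1/2$, but not when $b=1/2$.

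## 1. Introduction

Let $X_k=\sum_{j\ge0}c_j\xi_{k-j}$ and $S_k=X_1+\dots+X_k$. Suppose that $\gamma_n^{-1}S_{[nt]}$ converges to a linear fractional stable motion (LFSM) with local time $L(t,x)$. Jeganathan (2004) proved that if the $\xi_j$ are i.i.d. and satisfy Cramér's condition, then

$$\frac{\beta_n}{n}\sum_{k\le nt}f\big(\beta_n(\gamma_n^{-1}S_k-x)\big)\ \Longrightarrow\ \Big(\int f\Big)L(t,x)\tag{1}$$

whenever $\beta_n\to\infty$ and $\beta_n/n\to0$. This limit underlies large sample inference for nonlinear regressions on integrated and fractionally integrated series.

The convergence of $\gamma_n^{-1}S_{[nt]}$ does not require independence. It holds for martingale differences and for general nonlinear innovations; see Wu and Shao (2006) and Dedecker, Merlevède and Peligrad (2011). This matters in applications, where innovations are often conditionally heteroskedastic. The usual proofs of (1), however, bound the characteristic function of $S_k$ at high frequencies, by a product formula or a spectral gap. An ergodic martingale difference sequence provides neither, and its central limit theorem can be arbitrarily slow.

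We show that (1) nevertheless holds under the standard hypotheses of the invariance principle. Split the innovations entering $S_k$ into dyadic blocks according to their distance from $k$, and use the volatility realized on each block to forecast that of the remaining ones. The forecast errors have no rate of decay, but an oscillation inequality of ergodic theory shows that they are square summable. A Littlewood–Paley argument then shows that square summable errors cannot concentrate the law of $S_k$. This gives a conditional local limit theorem, and from it (1) on average over the level $x$. Stationarity converts the averaged statement into one for each $x$.

Section 2 gives the assumptions and Section 3 the main results. Section 4 derives the results from the conditional local limit theorem, Proposition 7. Section 5 contains three auxiliary lemmas, and Section 6 proves Proposition 7.

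NOTATION. We write $\|\cdot\|_p$ for the norm of $L^p(P)$ and $|\cdot|_p$ for that of $L^p(\mathbb R)$. For a function $f$ on $\mathbb R$, put $f_h(y)=h^{-1}f(y/h)$. Three kernels are used: the standard normal density $\phi$, the density $\kappa(y)=e^{-|y|}/2$, and $\psi(y)=(1+|y|)^{-1-\alpha}$. The constant $C$ may change from line to line.

## 2. Preliminaries

Let $T$ be an invertible ergodic measure preserving map of a standard probability space $(\Omega,\mathcal F,P)$, and let $\mathcal F_k=T^{-k}\mathcal F_0$ be an increasing filtration. Put $E_k=E(\cdot\,|\mathcal F_k)$ and $P_k=E_k-E_{k-1}$. Let $X_k=X_0\circ T^k$ be adapted. Put $S_{a,b}=\sum_{a<k\le b}X_k$, $S_n=S_{0,n}$ and $S_{-n}=-S_{-n,0}$.

Fix $0<\alpha\le2$ and $0<H<1$. Let $g(k)=c_0+\dots+c_k$ with $c_0\ne0$, and let $g(k)=0$ for $k<0$. Throughout, **$g$ is eventually positive and regularly varying of index $H-1/\alpha$, and $c_k=O(g(k)/k)$.** Up to an overall sign this includes Jeganathan's fractional case, which contains the fractional ARIMA filters:

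(F) $H\neq1/\alpha$, and $c_k\sim(H-1/\alpha)g(k)/k$.

Define $\gamma_n^\alpha=\sum_{k<n}|g(k)|^\alpha$. Karamata's theorem gives $\gamma_n^\alpha\sim ng(n)^\alpha/(\alpha H)$ and

$$\sum_{k\in\mathbb Z}|g(k+n)-g(k)|^\alpha\le C\gamma_n^\alpha,\qquad \limsup_n\gamma_n^{-\alpha}\sum_{k\ge An}|g(k+n)-g(k)|^\alpha\le CA^{-\alpha(1-H)}.\tag{2}$$

We assume one of two conditions. In the first, the subscripts of $D_k,\eta_k,\rho_k$ are lags, not time shifts.

**(A)** $\alpha=2$ and $X_0\in L^2$. The response $D_k=P_0(X_0+\dots+X_k)$ has the form $D_k=g(k)\eta_k+\rho_k$, where $P_0\eta_k=\eta_k$ and

$$\sum_{k\ge0}\|\eta_{k+1}-\eta_k\|_2<\infty,\qquad\sum_{k\ge1}\gamma_k^{-2}\|\rho_k\|_2^2<\infty.\tag{3}$$

The limit $\eta=\lim\eta_k$ is normalized by $\|\eta\|_2=1$, and the remote past is negligible:

$$\lim_{A\to\infty}\limsup_n\gamma_n^{-1}\|E_{-An}S_n\|_2=0.\tag{4}$$

In this case $Z$ denotes a standard Brownian motion on $\mathbb R$.

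**(B)** $\alpha<2$ and $X_k=\sum_jc_j\xi_{k-j}$, where $\xi_k=\sigma_k(\zeta_k+\zeta_k')$ and $(\sigma_k,\zeta_k,\zeta'_k)=(\sigma_0,\zeta_0,\zeta'_0)\circ T^k$. Here:

- $\sigma_0\ge0$ is $\mathcal F_{-1}$-measurable, with $E\sigma_0^\alpha=1$.
- $(\zeta_0,\zeta_0')$ is $\mathcal F_0$-measurable and independent of $\mathcal F_{-1}$.
- $\zeta_0$ has the law of $Z(1)$, for a strictly $\alpha$-stable Lévy motion $Z$ (symmetric if $\alpha=1$).
- $E|\sigma_0\zeta_0'|^{\alpha'}<\infty$ for some $\alpha'\in(\alpha,2]$, with $E\zeta_0'=0$ if $\alpha'>1$.

Under (B) put $\eta_k=\eta=\sigma_0\zeta_0$, $\rho_k=g(k)\sigma_0\zeta_0'$ and $D_k=g(k)\eta_k+\rho_k$. One may take $\zeta_k'=0$. By quantile coupling, this term allows Student or symmetric Pareto noise when $\sigma_0$ has a moment of order greater than $\alpha$. Subadditivity for $\alpha'\le1$, and Burkholder's inequality for $\alpha'>1$, give

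$$E\Big|\sum b_s\sigma_s\zeta_s'\Big|^{\alpha'}\le C\sum|b_s|^{\alpha'}.\tag{5}$$

PROPOSITION 1. *Condition* (A) *holds in each of the following cases.*

(a) *$X_k=\sum_jc_j\xi_{k-j}$, where $\xi_k=\xi_0\circ T^k\in L^2$ is adapted and satisfies the condition of Hannan (1979): $E(\xi_0|\mathcal F_{-\infty})=0$ and $\sum_i\|P_0\xi_i\|_2<\infty$, with $\|\sum_iP_0\xi_i\|_2=1$. This includes all stationary ergodic martingale differences of variance one.*

(b) *$g(k)=1$ for $k\ge0$, $ES_n^2/n\to1$, and $\sum_m m^{-3/2}\|E_0S_m\|_2<\infty$, which is the condition of Maxwell and Woodroofe (2000).*

(c) *$X$ is the sum of a sequence satisfying* (A) *and an adapted stationary sequence whose partial sums $R_n$ satisfy $\|R_n\|_2=O(\gamma_n(\log n)^{-b})$ for some $b>1/2$.*

PROOF. (a) Put $e_i=P_0\xi_i$, so that $D_k=\sum_{i\le k}g(k-i)e_i$, and take $\eta_k=\sum_{i\le k}e_i$. By Minkowski's inequality, (3) holds if $\sum_{k\ge i\vee1}\gamma_k^{-2}(g(k-i)-g(k))^2$ is bounded in $i$. The terms with $k<2i$ contribute at most $4\gamma_{2i}^2/\gamma_i^2$. The others contribute at most $C\sum_{k\ge2i}i^2k^{-3}$. Next,
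$$\|E_{-An}S_n\|_2\le\sum_i\|e_i\|_2\Big(\sum_{k\ge An-i}(g(k+n)-g(k))^2\Big)^{1/2},$$
so (4) follows from (2) and dominated convergence.

(b) Put $a_j=\max_{m\le2^{j+2}}\|E_0S_m\|_2$. Subadditivity of $\|E_0S_m\|_2$ gives $\sum2^{-j/2}a_j<\infty$; see Peligrad and Utev (2005). In particular (4) holds. Since $\sum_k\|D_{k+m}-D_k\|_2^2\le\|E_0S_m\|_2^2$,
$$\sum_{2^j\le k,k'<2^{j+2}}\|D_k-D_{k'}\|_2^2\le2^{j+3}a_j^2.$$
For $2^j\le k<2^{j+1}$, let $\eta_k$ be the average of $D$ over this block. By Jensen's inequality, the sum of $\|\rho_k\|_2^2$ over the block is at most $8a_j^2$, and $\|\eta_{2^{j+1}}-\eta_{2^j}\|_2\le2\cdot2^{-j/2}a_j$. This proves (3).

(c) The responses $D_k'$ of the added sequence satisfy $\sum_{k<n}\|D_k'\|_2^2\le\|R_n\|_2^2$. Add them to $\rho_k$. $\square$

With $0^0=0$, define the LFSM
$$\Lambda(t)=(\alpha H)^{1/\alpha}\int\big[(t-u)_+^{H-1/\alpha}-(-u)_+^{H-1/\alpha}\big]\,Z(du).$$
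By Jeganathan (2004, Proposition 11), $\int_0^t\phi_\varepsilon(\Lambda(s)-x)\,ds$ converges in $L^2$, as $\varepsilon\to0$, to the local time $L(t,x)$. Let $Ee^{iuZ(1)}=e^{-\Psi(u)}$ and $d_k=\eta\circ T^k$. Let $Z_n(t)=n^{-1/\alpha}\sum_{0<k\le nt}d_k$, extended to $t<0$ in the same way as $S$.

PROPOSITION 2. *Under* (A) *or* (B)*, the finite-dimensional distributions of $(Z_n(t),\gamma_n^{-1}S_{[nt]})$, $t\in\mathbb R$, converge to those of $(Z(t),\Lambda(t))$.*

PROOF. First, $S_n=\sum_s(g(n-s)-g(-s))d_s+o_P(\gamma_n)$. Under (B) this follows from (2) and (5). Under (A), with $D_k=0$ for $k<0$,
$$S_n-E_{-An}S_n=\sum_{s>-An}(D_{n-s}-D_{-s})\circ T^s.$$
By (3) and Kronecker's lemma, $\sum_{k\le(A+1)n}\|D_k-g(k)\eta\|_2^2=o(\gamma_n^2)$. Now use (2) and (4).

It remains to treat sums $\sum_sb_{n,s}d_s$ for which $n^{1/\alpha}b_{n,\lceil nu\rceil}\to b(u)$ in $L^\alpha(\mathbb R)$. Under (A), approximate $b$ by step functions and use the martingale central limit theorem. Under (B), the product of the conditional characteristic functions is $\exp\{-\sum_s\sigma_s^\alpha\Psi(b_{n,s})\}$. By the ergodic theorem it tends in probability to the nonzero constant $\exp\{-\int\Psi(b)\}$. The characteristic function then has the same limit, by the principle of conditioning [Jakubowski (1986)]. $\square$

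Since $S_k/\gamma_k$ is tight, so is the family $\{S_k/\gamma_n:k\le n\}$. Moreover $S_k/\gamma_n\to0$ in probability as $k/n\to0$.

## 3. Statements and discussions of the main results

From now on $\beta_n\to\infty$ and $\beta_n/n\to0$. The width of the window in the units of $S_k$ is $h_n=\gamma_n/\beta_n$. For a weight $v\in L^1(\mathcal F_0)$ put $v_k=v\circ T^k$ and
$$L_n^{v,f}(t,x)=\frac{\beta_n}n\sum_{1\le k\le nt}v_k\,f\big(\beta_n(\gamma_n^{-1}S_k-x)\big).$$

Let $M_{f,\delta}(y)$ and $m_{f,\delta}(y)$ be the supremum and infimum of $f$ on $(y-\delta,y+\delta)$. A Borel function $f$ is *directly Riemann integrable* if $M_{|f|,1}$ is integrable and $\int(M_{f,\delta}-m_{f,\delta})\to0$ as $\delta\to0$. Indicators of bounded intervals are examples.

For narrow windows we use the following aperiodicity condition.

(E) The skew product $T_X(\omega,y)=(T\omega,y+X_1(\omega))$ is ergodic for $P\times dy$.

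THEOREM 3. *Assume* (A) *or* (B)*, and one of the following:*

(i) *$h_n\to\infty$;*

(ii) *$\inf_nh_n>0$ and* (E) *holds;*

(iii) (E) *holds, and the conditional law of $X_1$ given $\mathcal F_0$ is a.s. absolutely continuous.*

*Then for every directly Riemann integrable $f$, every $v\in L^1(\mathcal F_0)$, every $t>0$ and all real $x_n\to x$,*
$$L_n^{v,f}(t,x_n)\ \Longrightarrow\ (Ev)\Big(\int f\Big)L(t,x).$$
*The convergence holds jointly for finitely many such choices, and jointly with that of Proposition 2.*

The simple random walk shows that some aperiodicity is needed when $h_n$ is bounded. For fractional filters, (E) follows from qualitative mixing of the innovations, even lattice ones.

THEOREM 4. *Assume* (F)*, and let $X$ be as in Proposition* 1(a) *or in* (B)*. Suppose that $\mathcal F$ and the filtration are generated by an absolutely regular ($\beta$-mixing) sequence $\vartheta_k=\vartheta_0\circ T^k$, and that $\xi_k$ is a function of $\vartheta_k$. Then* (E) *holds.*

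For example, a finite variance GARCH(1,1) process with a positive continuous noise density is absolutely regular [Carrasco and Chen (2002)]. Hence (1) holds for fractional ARIMA processes with such innovations, in the whole range $\beta_n=o(n)$.

THEOREM 5. *Under the assumptions of Theorem 3, let $u_k=u_0\circ T^k$ be square integrable martingale differences for $(\mathcal F_k)$. Then, jointly with the limits in Theorem 3,*
$$\Big(\frac{\beta_n}n\Big)^{1/2}\sum_{k=1}^nf\big(\beta_n(\gamma_n^{-1}S_k-x_n)\big)u_{k+1}\ \Longrightarrow\ \Big(Eu_0^2\int f^2\cdot L(1,x)\Big)^{1/2}N,$$
*where $N$ is standard normal and independent of $Z$.*

REMARK 1. We shall see that $L(1,0)>0$ a.s. So for fixed $y$ and $\int f^2>0$, the ratio
$$\sum_{k\le n}f\Big(\frac{S_k-y}{h_n}\Big)u_{k+1}\Big/\Big(\sum_{k\le n}f^2\Big(\frac{S_k-y}{h_n}\Big)\Big)^{1/2}$$
is asymptotically $N(0,Eu_0^2)$. This is the standardized stochastic error of kernel regression on $S_k$. The errors $u_k$ may be correlated with the innovations of the regressor and may share their volatility.

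By Proposition 1(c), an adapted perturbation of order $\gamma_n(\log n)^{-b}$ is harmless if $b>1/2$. This exponent cannot be lowered.

THEOREM 6. *There is a stationary ergodic adapted sequence $X$, and a standard Gaussian random walk $B$ for the same filtration, such that*
$$|S_n-B_n|\le C(n/\log n)^{1/2}\qquad\text{for all }n\ge2,$$
*but the conclusion of Theorem* 3(i) *fails. In fact, for $\gamma_n=\sqrt n$, $f=\mathbb I_{(-1,1)}$ and suitable $h_n\to\infty$, $L_n^{1,f}(1,0)$ tends to infinity in probability along a subsequence.*

REMARK 2. For i.i.d. summands, see Borodin and Ibragimov (1995). Akonom (1993), Park and Phillips (2001), Jeganathan (2004) and Duffy (2016) treat linear processes with i.i.d. innovations. Wang and Phillips (2009) and Denker and Zheng (2017) allow general dependence, but take regularity of conditional densities, or a conditional local limit theorem, as a hypothesis. Bromberg and Kosloff (2014) and Bromberg (2015) treat Brownian limits by spectral methods. Wang (2014) derives mixed normality from convergence in law of the conditional variance, and Theorem 5 follows the same principle. For martingales that are not stationary, the usual local bounds can fail even when the conditional variances are bounded above and below [Gurel-Gurevich, Peres and Zeitouni (2014)].

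REMARK 3. Theorem 3 does not contain every i.i.d. case of Jeganathan's theorem. Our noise lies in a domain of normal attraction, and for $h_n\to0$ we assume absolute continuity instead of Cramér's condition.

## 4. Proofs of the results

Let $p(s,\cdot)$ be the density of $Z(s)$, with $p(s,\cdot)=0$ for $s\le0$. Put $\pi_m=p(\gamma_m^\alpha,\cdot)$ and
$$Y_m=\sum_{0\le k<m}D_k\circ T^{-k}.$$
Then $S_{-m,0}-Y_m$ is $\mathcal F_{-m}$-measurable.

In the next proposition the system is replaced, under (A), by its product with an i.i.d. sequence, and the filtration is enlarged accordingly. This preserves ergodicity and (A). The proposition is used only in Lemma 8, whose statement involves $S$ alone.

PROPOSITION 7. *There is a constant $C$ with the following property. For every $\delta>0$ there are $R>0$, $m_0$ and an $\mathcal F_0$-measurable $\chi$ with $0\le\chi\le1$ such that, for every power of two $m\ge m_0$, the function $\nu_m(y)=E_{-m}[\chi\,\kappa_R(y-Y_m)]$ satisfies*
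$$|\nu_m|_2^2\le C/\gamma_m\quad\text{a.s.},\qquad E|\nu_m-\pi_m|_1\le\delta.$$

Note that this forces $E\chi\ge1-\delta$. Let $\mu_n$ be the empirical distribution of $S_1,\dots,S_n$.

LEMMA 8. *With $\delta$ and $R$ as in Proposition 7,*
$$\limsup_{\varepsilon\to0}\limsup_nE|\mu_n*\kappa_R-\mu_n*\phi_{\varepsilon\gamma_n}|_1\le4\delta.$$

PROOF. We may take $m_0$ to be a power of two. Fix $0<\theta<1$ and a power of two $m\in(\theta n/2,\theta n]$. Put $V_k(y)=\chi\circ T^k\,\kappa_R(y-S_k)$. Then $\mu_n*\kappa_R$ differs from $n^{-1}\sum_{m<k\le n}V_k$ by at most $\delta+\theta$ in expected $L^1$ norm. For $l\le m<k$, the function $E_{k-l}V_k$ is a translate of $\nu_l\circ T^k$.

With $l$ running through powers of two, write
$$V_k-E_{k-m}V_k=(V_k-E_{k-m_0}V_k)+\sum_{m_0\le l<m}(E_{k-l}V_k-E_{k-2l}V_k).$$
For fixed $l$, each summand has squared norm at most $C/\gamma_l$ in $L^2(P\times dy)$, and summands whose indices $k$ differ by at least $l$ are orthogonal. The first bracket is treated in the same way, with a constant depending on $\delta$. Since $l/\gamma_l$ is regularly varying of index $1-H>0$, the norm of $n^{-1}\sum_k(V_k-E_{k-m}V_k)$ in $L^2(P\times dy)$ is at most
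$$O(n^{-1/2})+C\sum_{l<m}\Big(\frac l{n\gamma_l}\Big)^{1/2}\le\big(C\theta^{(1-H)/2}+o(1)\big)\gamma_n^{-1/2}.$$
By the Cauchy–Schwarz inequality on $[-A\gamma_n,A\gamma_n]$, its expected $L^1$ norm is therefore at most
$$C(A\theta^{1-H})^{1/2}+2\max_{k\le n}P(|S_k|>A\gamma_n/2)+o(1).\tag{6}$$

Finally, $n^{-1}\sum_kE_{k-m}V_k$ is within expected $L^1$ distance $\delta$ of a mixture of translates of $\pi_m$. Convolution with $\phi_{\varepsilon\gamma_n}$ changes such a mixture by at most $C\varepsilon\gamma_n/\gamma_m$ in $L^1$. Also $|\kappa_R*\phi_{\varepsilon\gamma_n}-\phi_{\varepsilon\gamma_n}|_1\to0$. Let $n\to\infty$, $\varepsilon\to0$, $\theta\to0$ and $A\to\infty$, in this order. $\square$

Put $L_{n,\varepsilon}(t,x)=n^{-1}\sum_{1\le k\le nt}\phi_\varepsilon(\gamma_n^{-1}S_k-x)$ and $I=(Ev)\int f$.

LEMMA 9. *Under* (i)*,* (ii) *or* (iii)*, for all $f\in L^1(\mathbb R)$, $v\in L^1(\mathcal F_0)$ and $t>0$,*
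$$\lim_{\varepsilon\to0}\limsup_nE\int|L_n^{v,f}(t,x)-IL_{n,\varepsilon}(t,x)|\,dx=0.$$

PROOF. Take $t=1$; the general case is the same with $[nt]$ terms. The operators
$$\mathcal A_nF(\omega,y)=n^{-1}\sum_{k=1}^nF(T^k\omega,S_k-y)$$
are contractions of $L^1(P\times dy)$. We must compare $\mathcal A_n(v\otimes f_h)$, where $h=h_n$, with $I\mu_n*\phi_{\varepsilon\gamma_n}$. We may assume that $v$ is bounded, that $f$ is continuous with compact support, and that $h$ converges in $[0,\infty]$.

*Suppose $h\to\infty$.* By ergodicity, $v-Ev$ is an $L^1$ limit of coboundaries $w\circ T-w$ with $w$ bounded. Summation by parts bounds the norm of $\mathcal A_n((w\circ T-w)\otimes f_h)$ by
$$\|w\|_\infty\big(E|f_h(\cdot+X_1)-f_h|_1+2|f|_1/n\big)\to0.$$
So we may take $v=1$. Then $\mathcal A_n(1\otimes f_h)=\mu_n*\check f_h$, where $\check f(y)=f(-y)$. Both $|\check f_h-\check f_h*\kappa_R|_1$ and $|\check f_h*\phi_{\varepsilon\gamma_n}-(\int f)\phi_{\varepsilon\gamma_n}|_1$ tend to zero. Apply Lemma 8 and let $\delta\to0$.

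*Suppose $h\to h_*\in(0,\infty)$.* Under (E), the coboundaries of $T_X$ are dense among the $L^1$ functions of integral zero, by the Hahn–Banach theorem. Hence
$$\mathcal A_nF-\Big(\iint F\Big)\mu_n*\kappa_R\to0\quad\text{in }L^1(P\times dy)\tag{7}$$
for every integrable $F$ and every $R$. Take $F=v\otimes f_{h_*}$ and apply Lemma 8.

*Suppose $h\to0$,* so that (iii) holds. The sum
$$n^{-1}\sum_{k\le n}\big(v_kf_h(S_k-y)-E_{k-1}[v_kf_h(S_k-y)]\big)$$
has squared $L^2(P\times dy)$ norm $O(1/(nh))=o(1/\gamma_n)$. As in (6), it tends to zero in $L^1$. By absolute continuity, $E_0[v_1;X_1\in dz]=\varrho(\omega,z)\,dz$ with $\varrho$ integrable. The conditional expectation in the sum is thus $F^{(h)}(T^{k-1}\omega,S_{k-1}-y)$, where
$$F^{(h)}(\omega,z)=\int f_h(z+z')\varrho(\omega,z')\,dz'\to\Big(\int f\Big)\varrho(\omega,-z)\quad\text{in }L^1(P\times dy).$$
The limit has integral $I$. Apply (7) and Lemma 8. $\square$

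LEMMA 10. *Under the assumptions of Theorem 3, $L_n^{v,f}(t,x_n)-IL_{n,\varepsilon}(t,x_n)\to0$ in probability as $n\to\infty$ and then $\varepsilon\to0$.*

PROOF. We may assume $v,f\ge0$. Fix $a,\delta,\theta>0$, and put $f^+=M_{f,\delta}$ and $I^+=(Ev)\int f^+$. Let $J$ be the sum of $n^{-1}\phi_\varepsilon(\gamma_n^{-1}S_k-x_n)$ over the integers $k$ within $\theta n+1$ of $0$ or of $nt$. The density of $\Lambda(s)$ is at most $C|s|^{-H}$. So Proposition 2 gives, uniformly in $\varepsilon$,
$$\limsup_nEJ\le C\theta^{1-H},\qquad\limsup_nEL_{n,\varepsilon}(t,x_n)\le C.\tag{8}$$

Consider the event and the random set of levels
$$G=\{L_n^{v,f}(t,x_n)>I^+L_{n,\varepsilon}(t,x_n)+3a,\ I^+J\le a\},$$
$$\mathcal B=\{x':L_n^{v,f^+}(t+\theta,x')>I^+L_{n,\varepsilon}(t+\theta,x')+a\}.$$
Let $1\le i\le\theta n$, and let $x'$ lie in the interval $K_i$ of radius $\delta/\beta_n$ about $x_n+S_i/\gamma_n$. Then
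$$L_n^{v,f}(t,x_n)\circ T^i\le L_n^{v,f^+}(t+\theta,x'),$$
$$|L_{n,\varepsilon}(t,x_n)\circ T^i-L_{n,\varepsilon}(t+\theta,x')|\le J\circ T^i+C\delta/(\varepsilon^2\beta_n).$$
So for large $n$, $T^i\omega\in G$ implies $K_i\subset\mathcal B$.

Let $\lambda$ be the average over $i$ of the uniform distributions on the $K_i$. By stationarity, $P(G)\le E\lambda(\mathcal B)$. The density of $\lambda$ is a translate of $(n/[\theta n])L_n^{1,f^0}(\theta,\cdot)$, where $f^0=(2\delta)^{-1}\mathbb I_{(-\delta,\delta)}$. Since $L_{n,\varepsilon'}(\theta,\cdot)\le[\theta n]/(n\varepsilon')$,
$$P(G)\le\frac n{[\theta n]}E|L_n^{1,f^0}(\theta,\cdot)-L_{n,\varepsilon'}(\theta,\cdot)|_1+\frac1{\varepsilon'}E\,\mathrm{Leb}(\mathcal B).$$
Apply Lemma 9 to both terms, letting $n\to\infty$, then $\varepsilon\to0$, then $\varepsilon'\to0$. This gives $P(G)\to0$. Letting $\theta\to0$ and $\delta\to0$ and using (8) proves the upper bound.

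The lower bound is obtained in the same way from
$$L_n^{v,f}(t,x_n)\circ T^i\ge L_n^{v,f^-}(t,x')-L_n^{v,f^-}(\theta,x'),\qquad f^-=m_{f,\delta}.\qquad\square$$

PROOF OF THEOREM 3. For fixed $\varepsilon$, Proposition 2 and approximation by Riemann sums give $L_{n,\varepsilon}(t,x_n)\Rightarrow\int_0^t\phi_\varepsilon(\Lambda(s)-x)\,ds$, jointly in the required sense. Let $\varepsilon\to0$ and use Lemma 10. $\square$

PROOF OF THEOREM 5. Write $F_k=f(\beta_n(\gamma_n^{-1}S_k-x_n))$, $s_k^2=E_ku_{k+1}^2$ and $V_{n,k}=(\beta_n/n)\sum_{i\le k}F_i^2s_i^2$. By Theorem 3,
$$V_{n,n}\Rightarrow V=Eu_0^2\int f^2\cdot L(1,x).$$
Since $f$ is bounded and $\beta_n/n\to0$, the same theorem with $v=E_0[u_1^2;|u_1|>A]$ gives the conditional Lindeberg condition.

Fix $K>0$, $a\in\mathbb R$ and a compactly supported step function $b$ with rational breakpoints. Put $U_k=n^{-1/\alpha}b(k/n)d_k$ and
$$m_{k+1}=(\beta_n/n)^{1/2}F_ku_{k+1}\mathbb I\{1\le k\le n,\ V_{n,k}\le K\},\qquad V_n^K=\sum_kE_km_{k+1}^2.$$
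Then $V_n^K\le K$ and $V_n^K=V_{n,n}\wedge K+o_P(1)$.

We have $E_k|e^{iU_{k+1}}-1|^2\le C\tau_k^2/n$, where $\tau_k^2$ is $E_kd_{k+1}^2$ under (A) and $\sigma_{k+1}^\alpha$ under (B). By the Cauchy–Schwarz inequality and Theorem 3,
$$\sum_k\big|E_k(e^{iU_{k+1}}-1)(e^{iam_{k+1}}-1)\big|\le C\beta_n^{-1/2}L_n^{\tau_0s_0,|f|}(1,x_n)\to0$$
in probability. The ergodic theorem and the Lindeberg condition now give
$$\prod_kE_{k-1}e^{iU_k+iam_k}=\exp\Big\{-\int\Psi(b)-a^2V_n^K/2\Big\}+o_P(1).$$

The main term is bounded away from zero. The partial products of $e^{iU_k+iam_k}/E_{k-1}e^{iU_k+iam_k}$ form a martingale of mean one. Stop it before the modulus of its denominator falls below a small constant; the probability of stopping tends to zero. We obtain
$$E\exp\Big\{i\sum U_k+ia\sum m_k+a^2V_n^K/2\Big\}\to Ee^{i\int b\,dZ}.$$
Let $(Z,V\wedge K,M)$ be any limit point in law of $((Z_n(t))_{t\in\mathbb Q},V_n^K,\sum m_k)$. As $b$ is arbitrary, $E(e^{iaM+a^2(V\wedge K)/2}\,|\,Z)=1$. Since $V$ is a function of $Z$, the conditional law of $M$ is $N(0,V\wedge K)$. Let $K\to\infty$. $\square$

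The remaining proofs use a counting inequality. Let $N_n(h)=\#\{1\le k\le n:|S_k|<h\}$, and let $\mathcal C$ be a random union of at most $K$ half-open intervals of length $h$. Then for integers $l\ge1$,
$$P(N_n(h)<l)\le\frac{lK}n+\frac1n\sum_{k=1}^nP(S_k\notin\mathcal C).\tag{9}$$
Indeed, among the times $k\le n$ spent in one interval, all but the last $l$ satisfy $N_n(h)\circ T^k\ge l$.

Take $\mathcal C$ to cover $[-A\gamma_n,A\gamma_n]$. With $h=\sqrt{\gamma_n}$, (9) and Theorem 3(i) show that $L(1,0)>0$ a.s. With $h$ fixed, (9) and $\gamma_n=o(n)$ show that $\liminf|S_n|=0$ a.s. This is equivalent to conservativity of $T_X$ [Aaronson (1997), Section 8.1].

PROOF OF THEOREM 4. *Step 1: invariant functions depend only on the past.* Let $\Phi(\omega,y)$ be bounded and $T_X$-invariant, and let $\Phi^*(\cdot,y)=E_0\Phi(\cdot,y)$. For $k\ge0$, invariance gives $\Phi^*\circ T_X^k=E_k\Phi$, which tends to $\Phi$ a.e. By conservativity, $\Phi^*\circ T_X^k$ returns arbitrarily close to $\Phi^*$. Hence $\Phi=\Phi^*$.

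It suffices to show that $\Phi$ is constant in $y$. After convolution in $y$ and multiplication by a constant, we may assume that it is 1-Lipschitz in $y$. Put $\Phi_k=\Phi(T^k\omega,\cdot)=\Phi_0(\cdot-S_k)$, and use the metric $\mathrm d(F,F')=\sup_ye^{-|y|}|F(y)-F'(y)|$.

Suppose that $\Phi_0$ is not a.s. constant in $y$. The infimum of its positive periods is $T$-invariant. So there is a $z_2>0$ such that a.s. $\Phi_0$ has no period in $(0,z_2]$.

*Step 2: successive stretches of the path overlap.* Divide $\mathbb R$ into cells of length $\varepsilon$, with an independent uniform offset. Let $\mathsf p$ and $\mathsf p'$ be the empirical distributions of the cell of $S_k$ over $(t,t+m]$ and $(t+m,t+2m]$. The law of $O_m=\sum\min(\mathsf p,\mathsf p')$ does not depend on $t$. We claim that
$$\limsup_mEO_m\ge c,\tag{10}$$
where $c>0$ depends only on $H$.

Let $\mathcal E_m$ be the expected entropy of $\mathsf p$. Then
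$$\mathcal E_m\le\log2+\log(2A\gamma_m/\varepsilon+2)+\max_{k\le m}P(|S_k|>A\gamma_m)\log m.$$
Thus $\limsup\mathcal E_m/\log m\le H$, and so $\liminf(\mathcal E_{2m}-\mathcal E_m)\le H\log2$. For a uniformly chosen time in $(t,t+2m]$, the quantity $\log2-(\mathcal E_{2m}-\mathcal E_m)$ is the expected conditional entropy of its half given its cell. By the inequalities of Fano and Jensen, this is at most the binary entropy of $EO_m/2$. This proves (10).

*Step 3: resampling.* Obtain $\vartheta'$ from $\vartheta$ by resampling the coordinates in $(-l,0]$ conditionally on all the others. It has the same law as $\vartheta$. Primes will denote quantities computed from $\vartheta'$. Put $\Delta=\sum_{-l<s\le0}(\xi_s'-\xi_s)$.

Delete $r$ coordinates at each end of the window. The remaining parts of the two versions are within total variation distance $C\beta(r)$ of being independent, where $\beta(r)$ is the mixing coefficient. By the proof of Proposition 2, $l^{-1/\alpha}\Delta$ therefore converges in law to the difference of two independent copies of $Z(1)$. Choose $a>0$ so that
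$$G=\{a<l^{-1/\alpha}|\Delta|<1/a\}$$
has probability at least $1-c/4$ for large $l$. Put $z=az_2/4$ and $z_1=acz/8$.

By (F), $|c_m|m^{1+1/\alpha}\to\infty$. Choose $l=l(m)\to\infty$ with $l=o(m)$ and $|c_m|ml^{1/\alpha}\to\infty$. Then choose $t=t(m)$ with $t/m\to\infty$ and $|c_t|ml^{1/\alpha}\to z$. For $k>0$ let
$$\Delta_k=S'_{-l,k}-S_{-l,k}=\sum_{-l<s\le0}g(k-s)(\xi'_s-\xi_s).$$
Uniformly in $t<k\le t+2m$, we have $\sum_{-l<s\le0}|g(k-s)-g(k)|^\alpha=O((l/m)^\alpha)$. Hence $\Delta_k-g(k)\Delta\to0$ in probability. Also $\mathrm d(\Phi_k,\Phi_k')\to0$ in probability, uniformly in $k>t$, because $\Phi_0$ can be approximated by functions of finitely many coordinates.

*Step 4: contradiction.* Call $k\in(t,t+2m]$ *bad* if one of the following holds:

- $|k-t-m|\le cm/8$;
- $\mathrm d(\Phi_k,\Phi'_k)>\varepsilon$ or $|\Delta_k-g(k)\Delta|>\varepsilon$;
- $\mathrm d(\Phi_k'(\cdot-y),\Phi_k')\le3\varepsilon$ for some $y$ with $z_1\le|y|\le z_2$.

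By the choice of $z_2$, the probability of the third event tends to zero with $\varepsilon$. So for small $\varepsilon$ and large $m$, the expected number of bad times is at most $cm/2$.

Suppose that $G$ occurs, and that good times $k<k'$ from different halves lie in the same cell. Then $\mathrm d(\Phi_k,\Phi_{k'})\le\varepsilon$, so $\mathrm d(\Phi'_k,\Phi'_{k'})\le3\varepsilon$. But $\Phi'_{k'}=\Phi'_k(\cdot-y)$, where
$$y=S_{k,k'}+\Delta_{k'}-\Delta_k=(1+o(1))(k'-k)c_t\Delta+O(\varepsilon).$$
Since $cm/4\le k'-k\le2m$, we have $z_1\le|y|\le z_2$ for small $\varepsilon$ and large $m$. This makes $k$ bad, so no such pair exists. On $G$, then, $mO_m$ is at most the number of bad times. Hence $EO_m\le3c/4$ for all large $m$, contradicting (10). $\square$

PROOF OF THEOREM 6. The construction imitates a singular Riesz product. For $i\ge2$ put $w_i=(i!)^3$ and $\delta_i=(i\log i)^{-1/2}$. Then $\sum\delta_i^2=\infty$ and $\sum\delta_i^3<\infty$. Choose integer intervals $I_l=[i_l,i_l']$ such that
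$$\Gamma_l=\sum_{i\in I_l}\delta_i^2\to\infty,\qquad w_{i_{l+1}}\ge w_{i_l'+1}^2.$$

Let $B$ be a two-sided Gaussian random walk. Independently, choose uniformly random nested grids, the grid of level $i$ being a coset of $w_i^2\mathbb Z$. Let $\mathcal F_t$ be generated by the grids and the increments of $B$ up to time $t$. The system is the product of a Bernoulli shift and an odometer, so it is ergodic.

Let $t_i$ be the last grid point of level $i$ not exceeding $t$, and put $s_i=(t-t_i)/w_i^2$. On each block of level $i_l'+1$, with left endpoint $t_*$, define recursively
$$R_t^l=-\sum_{i\in I_l}\delta_iw_is_i(1-s_i)\sin(U^l_{t_i}/w_i),\qquad U_t^l=B_t-B_{t_*}+R_t^l.$$
Set $S_t=B_t+\sum_l(R_t^l-R_0^l)$. The term with index $i$ is bounded by $\delta_iw_i$ and changes by at most $\delta_i/w_i$ in one step. Therefore
$$|S_n-B_n|\le2\sum_i\delta_i\min(w_i,n/w_i)\le C(n/\log n)^{1/2}.$$

Fix $l$, drop it from the notation, and condition on the grids. Put $x_i=U_{t_i}/w_i$. The same bounds give
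$$U_t/w_i=x_i+(B_t-B_{t_i})/w_i-\delta_is_i(1-s_i)\sin x_i+O(i^{-3}),$$
and hence
$$E_{t_i}\cos(U_t/w_i)=e^{-s_i/2}\big(\cos x_i+\delta_is_i(1-s_i)\sin^2x_i\big)+O(\delta_i^2).$$
Given $\mathcal F_{t_{i+1}}$, the variable $x_i$ is normal with variance $(t_i-t_{i+1})/w_i^2$.

Call $t$ *regular* if this variance is at least $i$ for all $i\in I$, and $\sum_I\delta_i^2s_i(1-s_i)\ge\Gamma/10$. For $t$ uniform in a block, the digits $(t_i-t_{i+1})/w_i^2$ are independent and uniform on $\{0,\dots,(i+1)^6-1\}$, and each $s_i$ is determined to within $i^{-6}$ by one digit. So the proportion of regular times tends to one as $l\to\infty$. For regular $t$,
$$E_{t_{i+1}}\cos(U_t/w_i)=\tfrac12\delta_ie^{-s_i/2}s_i(1-s_i)+O(\delta_i^2).$$

Replacing $U_t$ by $U_{t_{i-1}}$ changes $\cos(U_t/w_i)$ by $O(i^{-3})$ in $L^2$. After this replacement and conditional centering, the terms with $i$ of a given parity are martingale differences. Put $W(y)=\sum_I\delta_i\cos(y/w_i)$. For regular $t$, Chebyshev's inequality gives
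$$P(W(U_t)<\Gamma/50)\le C/\Gamma.$$

Now take $n=w^2_{i_l'+1}$ and $h=h_n=w_{i_l}$. The function $W$ has period $2\pi w_{i_l'}\le\sqrt n$, mean square $\Gamma/2$ and Lipschitz constant $C/h$. So the $Ch$-neighborhood of $\{W\ge\Gamma/50\}$ has density $O(1/\Gamma)$.

The times $1,\dots,n$ meet at most two blocks, and on each of them $S_t-U_t$ varies by $O(h)$. Hence the points $S_t$ with $t\le n$, $|S_t|\le A\sqrt n$ and $W(U_t)\ge\Gamma/50$ are covered by $CA\sqrt n/(h\Gamma)$ intervals of length $h$. By (9), for every $a>0$,
$$P(N_n(h)<ah\sqrt n)\le CaA/\Gamma+C/A^2+o(1).$$
Since $L_n^{1,f}(1,0)=N_n(h)/(h\sqrt n)$, the theorem follows on letting $l\to\infty$ and then $A\to\infty$. $\square$

## 5. Auxiliary results for the proof of Proposition 7

The first lemma is a martingale counterpart of the Carleson measure perturbation method for elliptic measure; see Fefferman, Kenig and Pipher (1991).

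LEMMA 11. *Fix $0<\lambda<1$ and $A\ge1$. There are $\delta_0>0$ and $C$, depending only on $\alpha,\lambda,A$, with the following property.*

*Let $\mathcal G_0\subset\dots\subset\mathcal G_N$ be $\sigma$-fields, and let $w_i>0$ be constants with $w_{i+1}\le\lambda w_i$. Let $q_i\ge0$ and $r_i$ be $\mathcal G_i$-measurable random functions on $\mathbb R$, with $q_0\in L^1\cap L^2$. Let $y_i$ and $e_i\ge0$ be $\mathcal G_i$-measurable random variables. Suppose that $\sum_{i=1}^Ne_i^2\le\delta^2\le\delta_0^2$ and that, for $1\le i\le N$:*

(a) $E(q_i-r_i|\mathcal G_{i-1})\le q_{i-1}$;

(b) $\int r_i=0$ *and* $|r_i|+w_i|r_i'|\le e_i\psi_{w_i}(\cdot-y_i)$;

(c) $\int_{|x-y_i|\le Aw_i}q_i\ge1/2$ *on* $\{e_i>0\}$.

*Then $Q=q_0+\sum_iE(r_i|\mathcal G_0)$ satisfies $E(q_N|\mathcal G_0)\le Q$ and $|Q-q_0|_2\le C\delta|q_0|_2$.*

PROOF. By conditioning we may take $\mathcal G_0$ trivial. Write $\psi_i=\psi_{w_i}$ and $b=\alpha/3$. For $l\ge i$,
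$$\int\min(1,|z|/w_i)\psi_l(z)\,dz\le C(w_l/w_i)^b.\tag{11}$$

*Almost orthogonality.* Take any realizations of $r_i$ and $r_l$ with $l\ge i$, not necessarily at the same sample point. Then $\int r_ir_l=\int(r_i(x)-r_i(y_l))r_l(x)\,dx$. On $|x-y_l|\le w_i$, use the bound for $r_i'$ and (11). On the complement, use $\psi_l(z)\le C(w_l/w_i)^\alpha\psi_i(z)$ for $|z|>w_i$, together with $\psi*\psi\le C\psi$. This gives
$$\Big|\int r_ir_l\Big|\le Ce_ie_l(w_l/w_i)^b\psi_i(y_i-y_l)\le Ce_ie_l(w_l/w_i)^b(\psi_i*\psi_l)(y_i-y_l).$$
Put $U_i=E[e_i\psi_i(\cdot-y_i)]$. Averaging over independent realizations gives $|\int Er_i\,Er_l|\le C\lambda^{b(l-i)}\int U_iU_l$. Consequently
$$|Q-q_0|_2^2\le C\sum_i|U_i|_2^2.\tag{12}$$

*Localization.* Restore the mass lost in (a) by setting
$$q=q_N+\sum_{i=1}^N\big[q_{i-1}-E(q_i-r_i|\mathcal G_{i-1})\big]\ge q_N.$$
Telescoping shows that $Eq=Q$, which proves the first assertion. It also shows that
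$$E(q|\mathcal G_i)\ge q_i+\sum_{l>i}E(r_l|\mathcal G_i).$$
Integrate this against the trapezoid function that equals 1 within $Aw_i$ of $y_i$ and vanishes beyond $(A+1)w_i$. By (b) and (11), the sum over $l$ contributes at most $C\delta$ in absolute value. For small $\delta_0$, (c) shows that on $\{e_i>0\}$ the function $E(q|\mathcal G_i)$ has mass at least $1/4$ within $(A+1)w_i$ of $y_i$. Therefore
$$\mathbb I\{e_i>0\}\psi_i(x-y_i)\le CE\big((\psi_i*q)(x)\,\big|\,\mathcal G_i\big).\tag{13}$$

*Absorption.* Use the Cauchy–Schwarz inequality, and then (13) in both factors:
$$U_i^2\le E[e_i^2\psi_i(\cdot-y_i)]\;E[\mathbb I\{e_i>0\}\psi_i(\cdot-y_i)]\le CE[e_i^2\,\psi_i*q]\;(\psi_i*Q).$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Since $\psi_i*\psi_i*Q\le C\mathcal MQ$,
$$\sum_i|U_i|_2^2\le CE\Big[\sum_ie_i^2\int q\,\mathcal MQ\Big]\le C\delta^2\int Q\,\mathcal MQ\le C\delta^2|Q|_2^2.$$
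With (12), this gives $|Q-q_0|_2\le C\delta|Q|_2$. By (b), $Q\in L^2$, so the result follows for small $\delta_0$. $\square$

Next we recall two theorems. For $F\in L^1(P)$ put $A_nF=n^{-1}\sum_{0\le k<n}F\circ T^{-k}$ and
$$\mathcal N(F)=\sup_nA_n|F|+\Big(\sum_{j\ge0}\max_{2^j\le n\le2^{j+1}}|A_nF-A_{2^j}F|^2\Big)^{1/2}.$$
The maximal ergodic theorem and the oscillation inequality of Jones, Kaufman, Rosenblatt and Wierdl (1998) give
$$P(\mathcal N(F)>a)\le C\|F\|_1/a.\tag{14}$$

Nikishin's theorem [García-Cuerva and Rubio de Francia (1985), Chapter VI] concerns a sublinear operator $\mathcal K$ on $L^2(P)$ that is continuous in measure. It states that for each $\varepsilon>0$ there are an event $\Omega_\varepsilon$ of probability at least $1-\varepsilon$ and a constant $C_\varepsilon$ such that
$$P(\Omega_\varepsilon\cap\{|\mathcal KF|>a\})\le C_\varepsilon\|F\|_2^2/a^2\qquad\text{for all }F\text{ and }a>0.$$

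Below, $\sum^{(j)}$ denotes summation over $2^j\le k<2^{j+1}$. We consider only $j$ so large that $g>0$ on this range.

LEMMA 12. *Let $z_k\in L^2$ satisfy $\sum\|z_{k+1}-z_k\|_2<\infty$ and $\|z_k\|_2\to1$. Put*
$$a_j=\sum\nolimits^{(j)}g(k)^\alpha z_k^2\circ T^{-k}\Big/\sum\nolimits^{(j)}g(k)^\alpha.$$
*Then a.s. $a_j\to1$ and $\sum_j(a_{j+1}-a_j)^2<\infty$.*

PROOF. Let $a_j(F)$ be the same average with $z_k^2$ replaced by a fixed $F\in L^1$. Since $c_k=O(g(k)/k)$, summation by parts gives
$$a_j(F)=\sum_{n=2^j}^{2^{j+1}}\omega_{j,n}A_nF,\qquad\sum_n\omega_{j,n}=1,\qquad\sum_n|\omega_{j,n}|\le C.$$
So $a_j(F)\to EF$ a.s., and the successive differences of $a_j(F)$ have $\ell^2$ norm at most $C\mathcal N(F)$.

Put $F_i=z_i^2-z_{i-1}^2$, with $z_{-1}=0$. Then $a_j=\sum_ia_{j,i}$, where $a_{j,i}$ is the weighted average of $\mathbb I\{k\ge i\}F_i\circ T^{-k}$. This is zero if $2^{j+1}\le i$, equals $a_j(F_i)$ if $2^j\ge i$, and is always bounded by $C\mathcal N(F_i)$. Its successive differences in $j$ therefore have $\ell^2$ norm at most $C\mathcal N(F_i)$. Both assertions follow once we show that $\sum_i\mathcal N(F_i)<\infty$ a.s.

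Let $z_*=\sup_k|z_k|$, which is in $L^2$. Then $F_i=z_*F_i'$ with $\|F_i'\|_2\le2\|z_i-z_{i-1}\|_2$. By (14), Nikishin's theorem applies to $F\mapsto\mathcal N(z_*F)$. Integrating its conclusion gives $E[\mathcal N(F_i);\Omega_\varepsilon]\le C'_\varepsilon\|F_i'\|_2$, which is summable in $i$. $\square$

LEMMA 13. *There are $\mathcal F_0$-measurable $z_k$ as in Lemma 12 such that, for all $c>0$ and $s,x\in\mathbb R$,*
$$E_{-1}\,p(s-c^\alpha z_k^2,\,x-c\eta_k)\le p(s,x).\tag{15}$$

PROOF. Under (B), take $z_k^2=\sigma_0^\alpha$ and use the convolution property of $p$.

Under (A), let the adjoined i.i.d. sequence supply, at each time, a uniform variable and an independent Brownian bridge. The original $\mathcal F_0$ is generated, up to null sets, by one real random variable. The randomized conditional quantile transform of this variable gives a standard normal $N_0$, independent of $\mathcal F_{-1}$, such that the original $\mathcal F_0$ lies in $\mathcal F_{-1}\vee\sigma(N_0)$.

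Using the bridge, construct a Brownian motion $W$ on $[0,1]$ with $W(1)=N_0$. It is $\mathcal F_0$-measurable and independent of $\mathcal F_{-1}$. Itô's representation theorem, applied conditionally on $\mathcal F_{-1}$, gives $\eta_k=\int_0^1\varphi_k\,dW$. Put $z_k=(\int_0^1\varphi_k^2\,du)^{1/2}$. Then $\|z_k\|_2=\|\eta_k\|_2$ and $\|z_{k+1}-z_k\|_2\le\|\eta_{k+1}-\eta_k\|_2$.

By a time change, $c\eta_k$ is the value of a Brownian motion $W'$ at the stopping time $c^2z_k^2$. The process $u\mapsto p(s-u,x-W'(u))$ is a nonnegative supermartingale, so optional stopping gives (15). $\square$

## 6. Proof of Proposition 7

Take $z_k$ from Lemma 13 and the corresponding $a_j$ from Lemma 12. Put $w_j=\gamma_{2^j}$ and
$$B_j=\sum\nolimits^{(j)}g(k)\eta_k\circ T^{-k},\qquad b_j=\sum\nolimits^{(j)}\rho_k\circ T^{-k},\qquad\tau_j=a_j(w_{j+1}^\alpha-w_j^\alpha).$$
These variables are $\mathcal F_{-2^j}$-measurable, and $Y_{2^{j+1}}-Y_{2^j}=B_j+b_j$. Iterating (15) over the block gives
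$$E_{-2^{j+1}}\,p(s-\tau_j,x-B_j)\le p(s,x).\tag{16}$$
This remains valid when $s$ and $x$ are $\mathcal F_{-2^{j+1}}$-measurable.

We also have $\sum_j(b_j/w_j)^2<\infty$ a.s. Under (A), this follows from (3) and $Eb_j^2=\sum^{(j)}\|\rho_k\|_2^2$. Under (B), (5) gives $E|b_j/w_j|^{\alpha'}\le C2^{j(1-\alpha'/\alpha)}$.

Let $\delta>0$ be small. By Lemma 12, for large $j_0$ the event
$$G=\Big\{\sup_{j\ge j_0}|a_j-1|\le\delta,\ \ \sum_{j\ge j_0}\big[(a_{j+1}-a_j)^2+(b_j/w_j)^2\big]\le\delta^2\Big\}$$
has probability at least $1-\delta$. We may also assume that $2^{H/2}\le w_{j+1}/w_j\le2$ for $j\ge j_0$.

*The forecasts.* Let $m=2^J$ with $J>j_0$. Put $\bar a_J=1$, and $\bar a_j=a_j$ for $j<J$. For $j_0\le j\le J$ let
$$G_j=\Big\{\max_{j\le l\le J}|\bar a_l-1|\le\delta,\ \ \sum_{j\le l<J}\big[(\bar a_{l+1}-\bar a_l)^2+(b_l/w_l)^2\big]\le2\delta^2\Big\}.$$
Then $G_j\in\mathcal F_{-2^j}$ and $G\subset G_{j_0}\subset\dots\subset G_J=\Omega$. With $y_j=Y_m-Y_{2^j}$, define the forecast made at time $-2^j$ by
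$$q_j(x)=\mathbb I_{G_j}\,p(\bar a_jw_j^\alpha,x-y_j).$$
In particular $q_J=\pi_m$. For $j<J$ put
$$\tilde q_j(x)=\mathbb I_{G_j}\,p(\bar a_{j+1}w_{j+1}^\alpha-\tau_j,\ x-y_{j+1}-B_j),\qquad r_j=q_j-\tilde q_j.$$
By (16), $E_{-2^{j+1}}(q_j-r_j)\le q_{j+1}$.

The time arguments of $\tilde q_j$ and $q_j$ differ by $(\bar a_{j+1}-\bar a_j)w_{j+1}^\alpha$, and their space arguments differ by $b_j$. On $G_j$, both time arguments are $w_j^\alpha(1+O(\delta))$, so $\int r_j=0$. Stable densities satisfy $|\partial_x^ip(1,x)|\le C_i(1+|x|)^{-1-\alpha-i}$; see Zolotarev (1986). By scaling and the mean value theorem,
$$|r_j|+w_j|r_j'|\le e_j\psi_{w_j}(\cdot-y_j),\qquad e_j=C\,\mathbb I_{G_j}\big(|\bar a_{j+1}-\bar a_j|+|b_j|/w_j\big).$$
Because the $G_j$ are nested, $\sum e_j^2\le C\delta^2$ at every sample point. Condition (c) of Lemma 11 holds with a fixed $A$.

Apply Lemma 11 with $j$ running from $J$ down to $j_0$. It gives an $\mathcal F_{-m}$-measurable probability density $Q$ such that
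$$E_{-m}q_{j_0}\le Q,\qquad|Q-\pi_m|_2\le C\delta\gamma_m^{-1/2}.\tag{17}$$
Splitting the integral at $|x|=\gamma_m/\delta$, we also get
$$|Q-\pi_m|_1=2\int(\pi_m-Q)_+\le C(\delta^{1/2}+\delta^\alpha).\tag{18}$$

*The last $2^{j_0}$ innovations.* Define
$$\chi=\mathbb I_G\,\exp\{-|Y_{2^{j_0}}|/R\}\int e^{-|z|/R}p(a_{j_0}w_{j_0}^\alpha,z)\,dz.$$
This does not depend on $m$, and $E\chi\ge1-2\delta$ for large $R$. Since $\kappa_R(x+z)\ge e^{-|z|/R}\kappa_R(x)$, we have $\chi\,\kappa_R(\cdot-Y_m)\le\kappa_R*q_{j_0}$. Hence, by (17),
$$0\le\nu_m\le\kappa_R*Q,\qquad|\nu_m|_2\le|Q|_2\le C\gamma_m^{-1/2}.$$

The first of these bounds gives $E|\nu_m-\kappa_R*Q|_1=1-E\chi\le2\delta$. Choose $m_0>2^{j_0}$ so that $|\kappa_R*\pi_m-\pi_m|_1\le\delta$ for $m\ge m_0$. With (18), we obtain
$$E|\nu_m-\pi_m|_1\le3\delta+C(\delta^{1/2}+\delta^\alpha).$$
The constants do not depend on $\delta$, so the proposition follows. $\square$
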